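\documentclass[prd,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\eps{\varepsilon}
\newcommand{\mat}[2][cc]{\left( \begin{array}{#1} #2 \end{array}\right)}
\newcommand{\item@}{}
\newcommand{\topic}[1]{\vspace{3mm}\noindent #1\\}

\begin{document}

\title{Optimal gauge see-saw: The lightest gauge boson from bounded integer charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A gauge boson can be light because the scalars that break several $U(1)$s have nearly aligned charges.
With $N$ gauge groups and integer charges of size at most $q$, the clockwork realization of this idea suppresses the mass by $q^{-(N-1)}$.
We show that the best possible suppression is $(q\sqrt N)^{-(N-1)}$, up to a factor $\exp[O(N^{0.81})]$, for every $N$ and $q$.
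It is attained by an explicit charge assignment, which keeps the other gauge bosons heavy and needs no tuning of couplings or vacuum expectation values.
We also determine which hierarchies are possible for several light gauge bosons.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Changing one sign in the $2\times2$ matrix of ones gives
\beq
H_2=\mat{1&1\\1&-1},
\label{eq:H2}
\eeq
whose rows are orthogonal, so that it is as far from singular as its entries allow.
Its tensor powers are nevertheless a main ingredient of the integer matrices that come closest to being singular.
In this letter, we use such matrices to find how light a gauge boson can be made by diagonalizing a mass matrix.

Light gauge bosons are the target of many searches \cite{Essig}, and one would like to obtain their masses without a new small scale.
In the gauge see-saw of Lee and Seo \cite{LeeSeo}, two scalars break two $U(1)$s, and the light mass is proportional to the determinant of the charges.
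As those authors note, making it small is a tuning of the charges.
Quantized charges have an integer determinant, so with two $U(1)$s a large hierarchy requires large charges.

The known remedy is to use $N$ gauge groups.
The clockwork chain, developed for axions \cite{KNP,CKY,CIKR}, was applied to gauge bosons in Refs.~\cite{SGM,HMLee,CGG}.
With charges of size $q$, it gives a mass suppressed by $q^{-(N-1)}$ \cite{HMLee,CGG}.

The closest analysis is that of Choi, Kim and Yun for axions \cite{CKY}.
They gave an explicit hierarchy of order $2^N$ with unit charges.
For random charges they estimated a flat direction enhanced by $\sqrt{N!}\,\bar q^{N-1}$, where $\bar q^2=q(q+1)/3$, although lifting it gently needs an improbable alignment of one more charge vector.
They also noted the upper bound $N^{N/2}q^{N-1}$ on this enhancement.

The same question has been studied in combinatorics \cite{GS}.
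Extending a construction of H{\aa}stad \cite{Hastad}, Alon and Vu found $(0,1)$ and $(\pm1)$ matrices whose inverses have entries of size $N^{N/2}4^{-N-o(N)}$ \cite{AV,Ziegler}.
When $N$ is a power of two, their $4$ improves to $2$.
All of these constructions and estimates fall short of $N^{N/2}q^{N-1}$ by a factor at least exponential in $N$.

We will close this gap for all $N$ and $q$.
Our construction combines a recursion of the H{\aa}stad--Alon--Vu type with a conference matrix.
The latter supplies many copies of the recursion that share the same gauge fields, and we connect these copies in series.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection{Optimal Gauge See-saw}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Consider $N$ gauge fields $A^a_\mu$ and $P\ge N$ periodic scalars $\theta_i$, which may be Higgs phases or St\"uckelberg fields:
\bea
{\cal L}&=&-\frac14K_{ab}F^a_{\mu\nu}F^{b\mu\nu}+\frac12W_{ij}\,{\cal D}_\mu\theta_i\,{\cal D}^\mu\theta_j\,,\nn\\
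{\cal D}_\mu\theta_i&=&\partial_\mu\theta_i+Q_{ia}A^a_\mu\,.
\label{eq:L}
\eea
The charges $Q_{ia}$ are integers with $|Q_{ia}|\le q$, where $q$ is a positive integer.
We take $Q$ of rank $N$, so that every gauge boson is massive.

Let the eigenvalues of $K$ lie between $g_+^{-2}$ and $g_-^{-2}$, and those of $W$ between $v_-^2$ and $v_+^2$.
The squared masses are the stationary values of $A^TQ^TWQA/A^TKA$.
The min-max principle then gives
\beq
g_-v_-\,\sigma_i\le m_i\le g_+v_+\,\sigma_i\,,
\label{eq:masses}
\eeq
where $\sigma_1\le\dots\le\sigma_N$ are the singular values of $Q$.
If $K$ and $W$ contain no hierarchy, the spectrum is thus set by the integers alone, whatever the kinetic mixings are.
We write $m_i=gv\sigma_i$ when $K=g^{-2}$ and $W=v^2$, and call the lightest state $Z_L$.

Our main result holds for all $N\ge2$ and $q\ge1$.
Every charge matrix obeys
\beq
\sigma_1\ge e^{-1/2}\,(q\sqrt N)^{-(N-1)},
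\label{eq:lower}
\eeq
and there is an explicit $N\times N$ charge matrix with
\beq
\sigma_1\le e^{cN^{0.81}}(q\sqrt N)^{-(N-1)},\quad \sigma_2\ge N^{-5/2},
\label{eq:main}
\eeq
where $c$ is independent of $N$ and $q$.

The first inequality is a form of the determinant bound noted in Ref.~\cite{CKY}.
Deleting rows cannot raise a singular value, so we may keep only $N$ independent rows.
Then $\prod_i\sigma_i=|\det Q|\ge1$ and $\sum_i\sigma_i^2\le N^2q^2$.
For $1\le h<N$, the inequality of arithmetic and geometric means, applied to the $N-h$ largest $\sigma_i^2$, yields
\bea
\sigma_1\cdots\sigma_h&\ge&\Big(\frac{N-h}{N^2q^2}\Big)^{(N-h)/2}\nn\\
&\ge& e^{-h/2}(q\sqrt N)^{-(N-h)}.
\label{eq:product}
\eea
Equation~\eqref{eq:lower} is the case $h=1$.
The new statement is Eq.~\eqref{eq:main}, which we now derive.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection{Construction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
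Fix an odd prime $s$ and integers $k,\Delta\ge0$, and set
\beq
n=s^2+1,\quad D=2^k,\quad N=n(D+1)+\Delta+1 .
\label{eq:N}
\eeq
We suppress Lorentz indices, and $\|\cdot\|$ denotes the operator norm.

\topic{(i) A conference matrix and its eigenvectors:}
We use a standard matrix of Paley type \cite{Paley} and verify the properties we need.
Label $n$ components by the $s^2$ points of the affine plane $\mathbb F_s^2$ and one extra point $\infty$.
Assign signs $\eps_d=\pm1$ to the $s+1$ directions $d$ of the plane, with $\sum_d\eps_d=0$.
Define a symmetric matrix $C$ with zero diagonal by $C_{p\infty}=1$ and $C_{pp'}=\eps_d$, where $d$ is the direction of the line through $p$ and $p'$.

For a line $\ell$ of direction $d$, let $\phi_\ell$ equal $1$ on $\ell$, $\eps_d$ at $\infty$, and $0$ elsewhere.
Then
\beq
C\phi_\ell=s\,\eps_d\,\phi_\ell\,.
\eeq
Indeed, the left side is $s$ at $\infty$ and $(s-1)\eps_d+\eps_d$ on $\ell$.
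A point off $\ell$ sees one point of $\ell$ in each direction $d'\ne d$, so there the left side is $\sum_{d'\neq d}\eps_{d'}+\eps_d=0$.

Keep all lines in one positive and one negative direction, and drop one line from each of the other $s-1$ directions.
The remaining $2s+(s-1)^2=n$ vectors form the columns of a matrix $R$ with entries $0,\pm1$, and
\beq
CR=R\,{\rm diag}(s\eps_1,\dots,s\eps_n),
\label{eq:CR}
\eeq
where $\eps_j$ is the sign of the $j$th line.
Half of the $\eps_j$ are positive.

To see that $R$ is well conditioned, let $T$ have all the $\phi_\ell$ as columns.
Each point is on $s+1$ lines and each pair of points is on one, so $TT^T=s(s+1)\oplus(s{\bf 1}+J)$, with $J$ the $s^2\times s^2$ matrix of ones.
Its eigenvalues are $s$ and $s(s+1)$.
The sum of the $\phi_\ell$ over one direction depends only on the sign of that direction.
Each dropped vector is therefore a signed sum of $2s-1$ kept ones.
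Thus $T=RS$ with $\|S\|^2\le1+(s-1)(2s-1)\le2s^2$, and we obtain
\beq
\|R\|\le\sqrt{s(s+1)}\,,\qquad\|R^{-1}\|\le\sqrt{2s}\,.
\label{eq:Rnorm}
\eeq

\topic{(ii) The charges:}
Identify an integer $0\le\alpha<D$ with the set of its nonzero binary digits, and let $|\alpha|$ be the size of this set.
The $k$th tensor power of Eq.~\eqref{eq:H2} is
\beq
H_{\alpha\beta}=(-1)^{|\alpha\cap\beta|}=\sum_{\gamma\subseteq\alpha\cap\beta}(-2)^{|\gamma|}.
\label{eq:H}
\eeq

The $N$ gauge fields are $D$ columns $X_0,\dots,X_{D-1}$ of $n$ fields each, together with single fields $z_0,\dots,z_{n+\Delta}$.
We define $z^-=(z_0,\dots,z_{n-1})^T$, $z^+=(z_1,\dots,z_n)^T$, and
\beq
Y_\alpha=\sum_{\beta\supseteq\alpha}X_\beta\quad(\alpha<D),\qquad Y_D=Rz^+.
\eeq
A scalar is specified by the linear form $Q_{ia}A^a$ to which it couples.
We take the $N$ forms
\begin{subequations}
\label{eq:forms}
\bea
&&z_0\,,\label{eq:lift}\\
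&&Y_0-qRz^-,\label{eq:in}\\
&&Y_{\alpha+1}-qC\sum_\beta H_{\alpha\beta}X_\beta\quad(0\le\alpha<D),\label{eq:dense}\\
&&z_j-qz_{j-1}\quad(n<j\le n+\Delta),\label{eq:pad}
\eea
\end{subequations}
where the second and third lines have $n$ components each.
Since $C$ has zero diagonal, no gauge field occurs in both terms of any component of Eq.~\eqref{eq:dense}.
All charges therefore lie in $\{0,\pm1,\pm q\}$.

Now write $Y_\alpha=Ru_\alpha$, with components $u_{\alpha,j}$ for $j=1,\dots,n$, so that $u_{D,j}=z_j$.
Equation~\eqref{eq:H} gives $\sum_\beta H_{\alpha\beta}X_\beta=\sum_{\gamma\subseteq\alpha}(-2)^{|\gamma|}Y_\gamma$.
By Eq.~\eqref{eq:CR}, the forms \eqref{eq:in} and \eqref{eq:dense} are $R$ times the columns with components
\begin{subequations}
\label{eq:chain}
\bea
&&u_{0,j}-qz_{j-1}\,,\label{eq:chaina}\\
&&u_{\alpha+1,j}-t_j\sum_{\gamma\subseteq\alpha}(-2)^{|\gamma|}u_{\gamma,j}\,,\label{eq:chainb}
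\eea
\end{subequations}
where $t_j=qs\eps_j$ and $|t_j|\ge3$.
For each $j$, these forms make a link from $z_{j-1}$ to $z_j$.

Let $\tilde Q$ be the matrix of the forms \eqref{eq:lift}, \eqref{eq:chain} and \eqref{eq:pad}.
In the order $z_0,u_{0,1},\dots,u_{D-1,1},z_1,u_{0,2},\dots$, it is triangular with unit diagonal.
We have $Q=U\tilde QV$.
Here $U$ acts as $R$ on each group of $n$ forms, $V$ acts as $\Omega\otimes R^{-1}$ on the $X_\beta$, and both are the identity elsewhere.
The matrix $\Omega=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)^{\otimes k}$ and its inverse have norm at most $D$.
By Eq.~\eqref{eq:Rnorm}, both $\|U\|\|V\|$ and $\|U^{-1}\|\|V^{-1}\|$ are at most $sD\sqrt{2(s+1)}\le s^2D\le N$.
Hence $Q$ is invertible and
\beq
\sigma_i(\tilde Q)/N\le\sigma_i(Q)\le N\sigma_i(\tilde Q).
\label{eq:equiv}
\eeq

\topic{(iii) The light mass:}
Drop the index $j$, and call the value of the form \eqref{eq:chainb} $\rho_\alpha$.
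M\"obius inversion over the subsets of $\alpha$ gives
\beq
t\,2^{|\alpha|}u_\alpha=\sum_{\gamma\subseteq\alpha}(-1)^{|\gamma|}(u_{\gamma+1}-\rho_\gamma).
\label{eq:mobius}
\eeq

First set all $\rho_\alpha=0$ and $u_0\ne0$, so that $u_1=tu_0$.
We claim that
\beq
\Big|\,\frac{|u_{\alpha+1}|}{|u_\alpha|}-|t|\,2^{|\alpha|}\Big|\le2\qquad(1\le\alpha<D).
\label{eq:ratio}
\eeq
Suppose that the moduli at least double at each step up to $u_\alpha$.
Proper subsets $\gamma$ of $\alpha$ give distinct indices $\gamma+1\le\alpha$, so they contribute at most $2|u_\alpha|$ to Eq.~\eqref{eq:mobius}.
This proves Eq.~\eqref{eq:ratio} for this $\alpha$.
The next ratio is then at least $3\cdot2-2=4$, which completes the induction.

Define $f(t)=u_D/u_0$.
We have $\prod_\alpha2^{|\alpha|}=D^{D/2}$ and $\sum_\alpha2^{-|\alpha|}=(3/2)^k\le D$.
Multiplying the ratios and using $|\ln(1\pm x)|\le3x/2$ for $0\le x\le1/3$, we find
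\beq
\Big|\ln|f(t)|-D\ln(|t|\sqrt D)\Big|\le\frac{3D}{|t|}\,.
\label{eq:f}
\eeq

Let $A_*$ be the gauge field configuration with $z_0=1$ on which all forms except \eqref{eq:lift} vanish.
It has $z_j=qf(t_j)z_{j-1}$ for $j\le n$, and its last component has modulus
\beq
\Lambda=q^{\,n+\Delta}\,|f(qs)f(-qs)|^{n/2}.
\label{eq:Lambda}
\eeq
Since $|QA_*|=1$ and $|A_*|\ge\Lambda$, we conclude that $\sigma_1\le1/\Lambda$.

\topic{(iv) The heavy masses:}
Suppose that $z_{n+\Delta}$ and all forms of $\tilde Q$ other than \eqref{eq:lift} are bounded in modulus by $\rho$.
Equation~\eqref{eq:pad} gives $|z_j|\le(\Delta+1)\rho$ for $j\ge n$.
The sum in Eq.~\eqref{eq:mobius} has $2^{|\alpha|}$ terms, so $M_j=\max_{\alpha<D}|u_{\alpha,j}|$ obeys $3M_j\le M_j+|z_j|+\rho$.
With Eq.~\eqref{eq:chaina}, this gives
\beq
M_j\le\tfrac12(|z_j|+\rho),\qquad|z_{j-1}|\le\tfrac12(|z_j|+3\rho).
\eeq
Descending from $j=n$, we obtain
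\beq
|z_j|,\ |u_{\alpha,j}|\le(\Delta+3)\rho\le N\rho\,.
\label{eq:back}
\eeq
Therefore $|\tilde Qy|\ge N^{-3/2}|y|$ for all $y$ in the hyperplane $z_{n+\Delta}=0$.
The min-max principle gives $\sigma_2(\tilde Q)\ge N^{-3/2}$.

The same estimate bounds the light mass from below.
Write any vector as $y=a\xi+y'$, where $\xi=VA_*$ and $y'$ lies in that hyperplane.
If all components of $\tilde Qy$ are bounded by $\rho$, those of $y'$ are bounded by $N\rho$, and the form \eqref{eq:lift} gives $|a|\le(N+1)\rho$.
The largest component of $\xi$ has modulus $\Lambda$, so $|y|\le3N^{3/2}\Lambda\rho$.
Using Eq.~\eqref{eq:equiv}, we arrive at
\beq
\frac{1}{3N^{5/2}\Lambda}\le\sigma_1\le\frac1\Lambda\,,\qquad\sigma_2\ge N^{-5/2}.
\label{eq:spectrum}
\eeq

\topic{(v) Arbitrary $N$:}
Equations~\eqref{eq:f} and \eqref{eq:Lambda} imply
\beq
\Lambda\ge q^{N-1}(s^2D)^{nD/2}\,e^{-3N/s}.
\eeq
Since $N-s^2D=D+n+\Delta+1$ and $n\le2s^2$, it follows that
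\bea
\ln\frac{(q\sqrt N)^{N-1}}{\Lambda}&\le&\frac{n+\Delta}{2}\ln N+\frac{nD}{2}\ln\frac{N}{s^2D}+\frac{3N}{s}\nn\\
&\le&(n+\Delta)\Big(1+\frac{\ln N}2\Big)+D+1+\frac{3N}{s}\,.\nn\\
\label{eq:error}
\eea

Given a large $N$, take $D$ to be the power of two in $[N^{0.192},2N^{0.192})$.
Define $x$ by $(x^2+1)(D+1)=N-1$, so that $x$ is of order $N^{0.404}$.
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}, which we choose as $s$.
Then $n=O(N^{0.808})$, $N/s=O(N^{0.596})$, and
\beq
\Delta=(D+1)(x^2-s^2)=O(Dx^{1.525})=O(N^{0.8081}).
\eeq
The right side of Eq.~\eqref{eq:error} is thus $O(N^{0.81})$, independently of $q$.

For the finitely many remaining $N$, we use only the forms \eqref{eq:lift} and \eqref{eq:pad}, with $n=0$.
This is the ordinary clockwork, for which $\Lambda=q^{N-1}$ and Eq.~\eqref{eq:spectrum} holds by the same argument.
Enlarging $c$ completes the proof of Eq.~\eqref{eq:main}.

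%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection{Illustrations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Both mass mechanisms considered in Ref.~\cite{LeeSeo} realize the construction.
For the St\"uckelberg mechanism, Eq.~\eqref{eq:L} is already the model.
For the Higgs mechanism, we take $N$ complex scalars $\Phi_i$ with the charges \eqref{eq:forms} and the potential $\sum_i\lambda_i(|\Phi_i|^2-v_i^2/2)^2$, giving $W={\rm diag}(v_i^2)$.

\topic{(i) A model with unit charges:}
Take $q=1$, $s=3$, $D=4$ and $\Delta=0$, so that $N=51$.
With $u_0=1$, the recursion reads
\bea
&&u_1=t,\quad u_2=t(1-2u_1),\quad u_3=t(1-2u_2),\nn\\
&&f(t)=t(1-2u_1-2u_2+4u_3).
\eea
It gives $f(3)=1191$ and $f(-3)=1401$, and hence
\beq
\Lambda=(1191\times1401)^5\simeq1.3\times10^{31}.
\eeq
For $gv=10^{14}$~GeV, the $Z_L$ is lighter than $10^{-8}$~eV, and the other fifty gauge bosons are heavier than $5\times10^9$~GeV.
With the same number of fields, the explicit unit-charge model of Ref.~\cite{CKY} gives a hierarchy of about $7\times10^{14}$.
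A clockwork with $q=3$ gives about $7\times10^{23}$.

\topic{(ii) Couplings to matter:}
In Ref.~\cite{LeeSeo}, a small $B-L$ coupling of the $Z_L$ needs a cancellation between two gauge couplings.
Here it follows from localization, as in the clockwork \cite{SGM,HMLee}.

Take $K=g^{-2}$ and $W=v^2$, and let $\psi$ be the unit eigenvector of the $Z_L$.
Because $|QA_*|=1$, the part of $A_*$ orthogonal to $\psi$ has length at most $1/\sigma_2$.
For a suitable sign of $\psi$, this implies $|\psi-A_*/|A_*||\le\sqrt2\,N^{5/2}/|A_*|$.
If $z_j$ with $j\le n$ gauges $B-L$, the $Z_L$ therefore couples with strength
\beq
g_{B-L}=\frac{g}{|A_*|}\Big[\prod_{i\le j}qf(t_i)+O(N^{5/2})\Big],
\eeq
where $\Lambda\le|A_*|\le1/\sigma_1\le3N^{5/2}\Lambda$.
The size of the coupling is selected by the integer $j$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection{Types of the spectra and the charges}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
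Two variations of the problem can be solved to the same accuracy.

\topic{(i) Several light gauge bosons:}
Fix $q$ and exponents $a_1\ge\dots\ge a_h>0$.
As $N\to\infty$, charge matrices with
\beq
\sigma_i=(q\sqrt N)^{-a_iN}\,e^{O(N^{0.81})}\quad(i\le h)
\label{eq:multi}
\eeq
and $\sigma_{h+1}\ge N^{-5/2}$ exist if and only if
\beq
a_1+\dots+a_h\le1 .
\eeq

Necessity follows from Eq.~\eqref{eq:product}.
For sufficiency, start from the construction with $N-h$ fields and cut the chain $h$ times.
To cut at $z_j$, replace it by a new gauge field $z_j'$ wherever it is the input of the next link, and add a scalar with the form $z_j'$.
Choose the cuts so that the $i$th piece has $\lfloor a_in\rfloor$ links for $i\le h$.
In the final piece, change the added scalar so that its form is the last field of that piece.

Now $\tilde Q$ is a direct sum of $h+1$ chains, and Eq.~\eqref{eq:equiv} still holds.
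By Eq.~\eqref{eq:back}, the final chain has no singular value below $N^{-3/2}$.
By the argument leading to Eq.~\eqref{eq:spectrum}, each other chain has exactly one such value when $N$ is large.
Up to powers of $N$ it equals $1/\Lambda_i$, where $\Lambda_i$ is the product of $q|f(t_j)|$ over the links of that chain.
Equation~\eqref{eq:f} and the estimates in (v) give $\ln\Lambda_i=a_iN\ln(q\sqrt N)+O(N^{0.81})$, which proves Eq.~\eqref{eq:multi}.

\topic{(ii) Charges $0$ and $1$ only:}
Let $\chi(N)$ be the largest modulus of an entry in the inverse of an invertible $N\times N$ $(0,1)$ matrix.
The bounds of Refs.~\cite{AV,Ziegler} for general $N$ are
\beq
4^{-N-o(N)}N^{N/2}\le\chi(N)\le2^{1-N}N^{N/2}.
\eeq
Our construction shows that the upper one gives the correct exponential rate for all $N$:\footnote{Hadamard blocks were recently used to build $(0,1)$ systems with large prescribed kernel vectors in Ref.~\cite{Hankel}. We have not compared constants with that work, and claim no priority over it for this special case.}
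\beq
\chi(N)=2^{-N}N^{N/2}\,e^{O(N^{0.81})}.
\label{eq:chi}
\eeq
Since $\|Q^{-1}\|$ is within a factor $N$ of the largest entry of $Q^{-1}$, the optimal $\sigma_1$ for such charges is $(\sqrt N/2)^{-N}e^{O(N^{0.81})}$.

To prove Eq.~\eqref{eq:chi}, take $q=1$ and $s\ge7$, keep the form \eqref{eq:lift}, and replace \eqref{eq:in} by $Y_0+Rz^-$.
Replace the component $p$ of \eqref{eq:dense} by
\beq
(Y_{\alpha+1})_p+w+\sum_{p'\ne p}\sum_\beta\frac{1-C_{pp'}H_{\alpha\beta}}{2}\,(X_\beta)_{p'}\,.
\label{eq:01}
\eeq
Here $w$ is one of three new fields $w,w',w''$, which come with the forms $w+w''$, $w'+w''$ and $w+w'+\sum_p(Y_0)_p$.
When these vanish, $w=-\frac12\sum_p(Y_0)_p$.

The only negative coefficients left are in the $\infty$ components of $Rz^\pm$.
We replace their negative terms by two new fields $w_\pm$, and add the forms $w_\pm+\sum_{\eps_j=-1}(z^\pm)_j$.
Instead of \eqref{eq:pad}, we fill the matrix up to size $N$ with an identity block.
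All entries are now $0$ or $1$.

When the five auxiliary forms vanish, setting Eq.~\eqref{eq:01} to zero gives
\beq
u_{\alpha+1}=\frac{u_0}2+\frac t2\sum_{\gamma\subseteq\alpha}(-2)^{|\gamma|}u_\gamma\,,\qquad t=\pm s .
\eeq
The chain is again triangular, so the matrix is invertible.
We have $|u_1|\ge\frac12(s-1)|u_0|\ge3|u_0|$.
For $\alpha\ge1$, the term $u_0/2$ cancels in the M\"obius inversion, so Eq.~\eqref{eq:ratio} holds with $t/2$ in place of $t$.
Hence $|f|\ge(1-1/s)(s\sqrt D/2)^De^{-6D/s}$.
The solution $A_*$ is a column of the inverse matrix, and its entry $z_n$ is, up to sign, a product of $n$ such factors.
Choosing $s$ and $D$ as in (v), with $N-5$ for $N$, proves Eq.~\eqref{eq:chi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection{Discussions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Up to subexponential factors, Eq.~\eqref{eq:main} gains $N^{N/2}$ over the gauged clockwork with the same largest charge.
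It exceeds the random-charge estimate of Ref.~\cite{CKY} by $[3eq/(q+1)]^{N/2}>2^N$.
At $q=1$, it exceeds the Alon--Vu bound by $4^N$ for general $N$ and by $2^N$ for powers of two.
Equation~\eqref{eq:lower} shows that no further exponential gain is possible.

The alignment is protected by charge quantization.
Since $Q$ is square and invertible, every gauge-invariant potential depends only on the $|\Phi_i|^2$, and all phases are eaten.
The phases enter the effective action only through the ${\cal D}_\mu\theta_i$.
Loops and higher-dimensional operators can thus change $K$ and $W$, but cannot change the form of the mass term.
By Eq.~\eqref{eq:masses}, the hierarchy survives as long as $K$ and $W$ stay well conditioned.
The charged scalars also introduce no gauge anomaly.

The price is that each scalar in Eq.~\eqref{eq:dense} carries many charges.
Weak coupling requires $g\sigma_N\lesssim1$, for which $g\lesssim1/(qN)$ is sufficient.
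This power of $N$ does not affect the ratios of the gauge boson masses.
The price cannot be avoided: if $\sum_aQ_{ia}^2\le b$ for every scalar, the proof of Eq.~\eqref{eq:lower} gives $\sigma_1\ge e^{-1/2}b^{-(N-1)/2}$.
A clockwork with one large charge $q\simeq\sqrt b$ comes close to this limit too.
The construction here reaches it without any large charge.

The optimality is asymptotic.
At $N=51$ and $q=1$, Eq.~\eqref{eq:lower} leaves room for a hierarchy of about $10^{43}$, compared with the $10^{31}$ of our example.
Our charges are also a special discrete choice, and we have not derived them from a string or grand unified model.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection{Summary and Outlook}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
With $N$ gauge groups, integer charges up to $q$, and no hierarchy in the couplings or symmetry breaking scales, the smallest nonzero mass that the gauge see-saw can give is
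\beq
m_{Z_L}=gv\,(q\sqrt N)^{-(N-1)}\,e^{O(N^{0.81})}.
\eeq
We gave charges that attain it with a single light state, and showed that the exponent can be shared among several light states in any proportion.

The same matrices can serve as anomaly coefficients in aligned axion models, where they attain the upper bound of Ref.~\cite{CKY} to the same accuracy.
The true size of the subexponential factor and the best charges at moderate $N$ remain open.

\begin{thebibliography}{99}

\bibitem{Essig}
R.~Essig {\it et al.}, arXiv:1311.0029.

\bibitem{LeeSeo}
H.-S.~Lee and M.-S.~Seo, ``Gauge see-saw: A mechanism for a light gauge boson,'' arXiv:1608.02708.

\bibitem{KNP}
J.~E.~Kim, H.~P.~Nilles and M.~Peloso, JCAP {\bf 0501}, 005 (2005) [hep-ph/0409138].

\bibitem{CKY}
K.~Choi, H.~Kim and S.~Yun, ``Natural inflation with multiple sub-Planckian axions,'' arXiv:1404.6209.

\bibitem{CIKR}
K.~Choi and S.~H.~Im, arXiv:1511.00132;
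D.~E.~Kaplan and R.~Rattazzi, arXiv:1511.01827.

\bibitem{SGM}
P.~Saraswat, arXiv:1608.06951;
G.~F.~Giudice and M.~McCullough, arXiv:1610.07962.

\bibitem{HMLee}
H.~M.~Lee, ``Gauged $U(1)$ clockwork theory,'' arXiv:1708.03564.

\bibitem{CGG}
N.~Craig and I.~Garc\'ia Garc\'ia, ``Rescuing massive photons from the swampland,'' arXiv:1810.05647.

\bibitem{GS}
R.~L.~Graham and N.~J.~A.~Sloane, ``Anti-Hadamard matrices,'' Linear Algebra Appl.\ {\bf 62}, 113 (1984).

\bibitem{Hastad}
J.~H{\aa}stad, ``On the size of weights for threshold gates,'' SIAM J.\ Discrete Math.\ {\bf 7}, 484 (1994).

\bibitem{AV}
N.~Alon and V.~H.~Vu, ``Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs,'' J.\ Combin.\ Theory A {\bf 79}, 133 (1997).

\bibitem{Ziegler}
G.~M.~Ziegler, ``Lectures on 0/1-polytopes,'' arXiv:math/9909177.

\bibitem{Paley}
R.~E.~A.~C.~Paley, ``On orthogonal matrices,'' J.\ Math.\ and Phys.\ {\bf 12}, 311 (1933).

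\bibitem{BHP}
R.~C.~Baker, G.~Harman and J.~Pintz, ``The difference between consecutive primes, II,'' Proc.\ London Math.\ Soc.\ {\bf 83}, 532 (2001).

\bibitem{Hankel}
``Hankel ranks of algebraic digits and multiplicative approximation at prescribed rank,'' arXiv:2612.32774.

\end{thebibliography}

\end{document}
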